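\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\SD}{{\mathcal D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}

\begin{document}

\title[$\delta$-connected components of sponges]{Short proofs of two criteria on $\delta$-connected components of self-affine Sierpi\'nski sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang and Huang proved that a self-affine Sierpi\'nski sponge obeys the maximal power law exactly when it and each of its major projections have a trivial point, and that it is perfectly disconnected exactly when all these sets are totally disconnected. We derive both theorems from two elementary observations on chains and a count of words. No measures and no induction on the dimension are used. The topological input, that a trivial point can be moved off the boundary of the cube, also receives a short proof.
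\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Fix $d\ge1$ and integers $2\le n_1\le\dots\le n_d$, and put $\Lambda=\diag(n_1,\dots,n_d)$. Choose a set $\SD\subset\prod_{i=1}^d\{0,\dots,n_i-1\}$ of $N\ge1$ digits. The maps $S_b(x)=\Lambda^{-1}(x+b)$, $b\in\SD$, have the attractor
\[
E=\{x(\omega);\ \omega\in\SD^{\N}\}\subset[0,1]^d,\qquad x(\omega)=\sum_{t\ge1}\Lambda^{-t}\omega_t,
\]
which we call a \emph{sponge}. Strictly increasing $n_i$ give the \emph{self-affine Sierpi\'nski sponges} of Kenyon and Peres \cite{KP}, and equal $n_i$ give the \emph{fractal cubes}. A sponge is \emph{non-degenerate} if no $(d-1)$-dimensional face of $[0,1]^d$ contains it.

A \emph{$\delta$-chain} in a metric space $X$ is a finite sequence in which consecutive points are at distance at most $\delta$. Points joined by such a chain are \emph{$\delta$-equivalent}, the equivalence classes are the \emph{$\delta$-connected components} ($\delta$-components for short), and $h_X(\delta)$ is their number. A point is \emph{trivial} if it forms a connected component by itself.

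The function $h_X$ encodes the gap sequence of Rao, Ruan and Yang \cite{RRY}. For Bedford--McMullen carpets its growth was studied by Miao, Xi and Xiong \cite{MXX} and by Liang, Miao and Ruan \cite{LMR}. Zhang and Huang \cite{ZH} singled out the following two bi-Lipschitz invariants. We write $f\asymp g$ when $f/g$ lies between two positive constants.

\begin{defn}
A compact metric space $X$ with $\dim_BX>0$ satisfies the \emph{maximal power law} if $h_X(\delta)\asymp\delta^{-\dim_BX}$ for $0<\delta<1$.
\end{defn}

\begin{defn}
A compact metric space is \emph{perfectly disconnected} if, for some $M_0$ and all $\delta>0$, its $\delta$-components have diameter at most $M_0\delta$.
\end{defn}

Let $\pi_j(x)=(x_1,\dots,x_j)$. Then $\pi_j(E)$ is the sponge with digit set $\SD_j=\pi_j(\SD)$, and it is non-degenerate if $E$ is. Call an index $j$ \emph{major} if $j=d$ or $n_j<n_{j+1}$, and in that case call $\pi_j(E)$ a \emph{major projection}. Thus $E$ itself is always a major projection.

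\begin{thm}\label{thm:law}
A sponge $E$ with $N\ge2$ satisfies the maximal power law if and only if every major projection has a trivial point. Otherwise $h_E(\delta)=O(\delta^{\eta-\dim_BE})$ as $\delta\to0$, for some $\eta>0$.
\end{thm}

\begin{thm}\label{thm:perfect}
A sponge is perfectly disconnected if and only if every major projection is totally disconnected.
\end{thm}

The condition $N\ge2$ only excludes a single point. When $n_1<\dots<n_d$ every index is major, and we obtain Theorems 1.2 and 1.3 of \cite{ZH}. For a fractal cube only $d$ is major, and Theorem \ref{thm:law} gives Theorem 1.1 of \cite{ZH}.

Our contribution is the proof. In \cite{ZH} both criteria are established by induction on $d$. The first rests on a theorem of Zhang and Xu \cite{ZX} about trivial points, a covering estimate for cylinders, and a comparison of inner and boundary $\delta$-components by means of Bernoulli measures. The second rests on a finite type theorem and a repeated extraction of subchains. Zhang and Yang \cite{ZY} extended the first criterion to sponges of Lalley--Gatzouras type, again by induction and with Bernoulli measures, and the power saving $\eta$ is due to them. Zhang and Zhang \cite{ZZ} extended the second criterion to that class. We do not treat these more general sets.

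Here all coordinates are handled at once. At scale $\delta$, the $j$-th coordinate is resolved at the depth $\ell_j$ where $n_j^{-\ell_j}\approx\delta$. The depths belonging to different major indices are far apart. We may therefore write a fixed word after each of them, and each word traps $\delta$-chains in the corresponding coordinates. This prescribes only a bounded number of digits, so a positive proportion of the boxes covering $E$ contain a whole component. Conversely, a projection without trivial points lets every point travel to one of a very small proportion of these boxes. The only outside result we use is the equality of components and quasi-components in a compact space.

\begin{remark}
Several ingredients are borrowed. Approximate boxes go back to Bedford \cite{B}, McMullen \cite{M} and \cite{KP}. Lifting chains from a projection, and counting the boxes along a face, occur one dimension at a time in \cite{ZH,ZY}. Proposition \ref{prop:island} is due to Huang and Rao \cite{HR} for fractal cubes and to Zhang and Xu \cite{ZX} for sponges. We keep their idea of moving a trivial point to a face of higher dimension, but replace their case analysis by a single descending chain. Integer translates of a fractal were used by Xi and Xiong \cite{XX} and by Lau, Luo and Rao \cite{LLR}, and the compactness step in Section 5 is a form of the argument of \cite{XX}.
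\end{remark}

Section 2 contains the two observations on chains, and Section 3 deals with trivial points. Theorems \ref{thm:law} and \ref{thm:perfect} are proved in Sections 4 and 5.

\section{\textbf{Chains and approximate boxes}}

Neither property depends on the choice of norm, and we use $|x|=\max_i|x_i|$. For $u\in\SD^k$ put $S_u=S_{u_1}\circ\dots\circ S_{u_k}$, the empty word giving the identity. Every non-empty relatively open subset of $E$ contains sets $S_u(E)$ with $u\in\SD^k$, for all large $k$.

In a compact metric space, the connected component of a point $x$ is the intersection of the clopen sets containing $x$ \cite[Theorem 6.1.23]{En}. The $\delta$-component $C_\delta(x)$ of $x$ is clopen, and any clopen set containing $x$ contains $C_\delta(x)$ for small $\delta$. Together with compactness, this gives:
\begin{itemize}
\item[(F)] \emph{The connected component of $x$ is $\bigcap_{\delta>0}C_\delta(x)$, and every open set containing it contains some $C_\delta(x)$.}
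\end{itemize}

\begin{lem}\label{lem:union}
Let $A,B\subset\R^d$ be compact. A trivial point of $A$ lying outside $B$ is trivial in $A\cup B$. If $A$ and $B$ are totally disconnected, so is $A\cup B$.
\end{lem}

\begin{proof}
By (F), such a point lies in a clopen subset of $A$ that misses $B$. This subset is clopen in $A\cup B$, so the component of the point in $A\cup B$ lies in $A$ and is a singleton. If $A$ and $B$ are totally disconnected, it follows that a non-trivial component of $A\cup B$ would lie in $A\cap B$, which is impossible.
\end{proof}

For $0<\delta<1$ put
\[
\ell_j=\Big\lceil\frac{\log(1/\delta)}{\log n_j}\Big\rceil\quad(1\le j\le d),\qquad \ell_{d+1}=0,\qquad m_j=\ell_j-\ell_{j+1}\ge0 .
\]
Then
\begin{equation}\label{eq:side}
\delta/n_d<n_j^{-\ell_j}\le\delta\qquad(1\le j\le d),
\end{equation}
and there is a constant $\theta>0$ such that
\begin{equation}\label{eq:long}
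m_j\ge\theta\log(1/\delta)-1\qquad\text{for every major }j.
\end{equation}

Let $\omega\in\SD^{\N}$, and write $\omega_{t,i}$ for the $i$-th coordinate of $\omega_t$. The point $x(\omega)$ lies in the \emph{approximate box}
\[
Q(\omega)=\prod_{i=1}^d n_i^{-\ell_i}[q_i,q_i+1],\qquad q_i=\sum_{t\le\ell_i}n_i^{\ell_i-t}\omega_{t,i}.
\]
Knowing $Q(\omega)$ is the same as knowing $\omega_{t,i}$ for all $i$ and all $t\le\ell_i$, that is, knowing $\pi_j(\omega_t)$ for all $j$ and all $\ell_{j+1}<t\le\ell_j$. So the approximate boxes correspond bijectively to the words in
\[
\SD_d^{m_d}\times\SD_{d-1}^{m_{d-1}}\times\dots\times\SD_1^{m_1}.
\]
We call this word the \emph{address} of the box, and its part in $\SD_j^{m_j}$ the \emph{$j$-th block}.

Let $M_\delta=\prod_j(\#\SD_j)^{m_j}$ be the number of addresses. Each $m_j$ is within $1$ of a constant multiple of $\log(1/\delta)$, so $M_\delta\asymp\delta^{-s}$ for some $s$, and $s>0$ if $N\ge2$. The boxes cover $E$, each meets $E$, and they belong to one grid with the side lengths \eqref{eq:side}. Hence $s=\dim_BE$. Having diameter at most $\delta$, each box meets just one $\delta$-component. Therefore
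\begin{equation}\label{eq:count}
h_E(\delta)\le M_\delta\asymp\delta^{-\dim_BE}.
\end{equation}

The first observation carries chains from $E$ to a periodic set that does not depend on $\delta$. Put
\[
H_j=\pi_j(E)+\Z^j,\qquad T_j(x)=\pi_j(\Lambda^{\ell_j}x).
\]
For $\omega\in\SD^{\N}$ we have
\begin{equation}\label{eq:shift}
T_j(x(\omega))=v_j+\pi_j\big(x(\omega_{\ell_j+1}\omega_{\ell_j+2}\cdots)\big),
\end{equation}
where $v_j=\pi_j\big(\sum_{t\le\ell_j}\Lambda^{\ell_j-t}\omega_t\big)\in\Z^j$. For every coordinate $i$ there is a major $j\ge i$ with $n_j=n_i$, and for this $j$,
\begin{equation}\label{eq:coord}
(T_j(x))_i=n_i^{\ell_i}x_i,\qquad (v_j)_i=q_i .
\end{equation}

\begin{lem}[Magnifying]\label{lem:magnify}
For every $c>0$, the map $T_j$ takes $(c\delta/n_d)$-chains in $E$ to $c$-chains in $H_j$.
\end{lem}

\begin{proof}
By \eqref{eq:shift}, $T_j(E)\subset H_j$. By \eqref{eq:side}, the Lipschitz constant of $T_j$ is $n_j^{\ell_j}<n_d/\delta$.
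\end{proof}

The second observation carries chains from a projection back to $E$.

\begin{lem}[Lifting]\label{lem:lift}
Let $y,y'\in E$, and suppose that one connected component of $\pi_j(E)$ contains both $\pi_j(y)$ and $\pi_j(y')$. Then $S_u(y)$ and $S_u(y')$ are $\delta$-equivalent in $E$ for every $u\in\SD^{\ell_{j+1}}$.
\end{lem}

\begin{proof}
Choose $y=y^0,\dots,y^r=y'$ in $E$ whose images under $\pi_j$ form a $\delta$-chain. Consecutive points of $S_u(y^0),\dots,S_u(y^r)$ differ by at most $\delta$ in the first $j$ coordinates. In any later coordinate they differ by at most $n_{j+1}^{-\ell_{j+1}}\le\delta$.
\end{proof}

\section{\textbf{Trivial points and islands}}

An \emph{island} of a sponge $E$ is a non-empty clopen subset of $E$ contained in $(0,1)^d$.

\begin{prop}\label{prop:island}
Let $E$ be a non-degenerate sponge.

\emph{(i)} If $E$ has a trivial point, then it has an island.

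\emph{(ii)} If $E$ has no trivial point, then each of its connected components meets $\partial[0,1]^d$.
\end{prop}

\begin{proof}
(i) Choose a trivial point $z$ for which $J=\{i;\ z_i\in\{0,1\}\}$ has the fewest elements. If $J=\emptyset$, then some $C_\delta(z)$ is an island, by (F). Suppose that $J\ne\emptyset$. The reflections $x_i\mapsto1-x_i$ preserve the class of non-degenerate sponges, so we may assume $z_i=0$ for all $i\in J$.

Put $A_k=\SD+\Lambda\SD+\dots+\Lambda^{k-1}\SD$. Then $\Lambda^kE=E+A_k$, and every $a\in A_k$ satisfies $0\le a_i\le n_i^k-1$. Write $a_J=(a_i)_{i\in J}$.

\smallskip
\noindent\textbf{Claim.} \emph{If $a\in A_k$ and $a_J\ne0$, then there is a non-zero $e\in\{0,1\}^d$, vanishing outside $J$, such that $a-e\in A_k$ and $z+e\in E$.}
\smallskip

Indeed, the $i$-th coordinate of $\Lambda^{-k}(z+a)\in E$ lies in $(0,1)$ whenever $i\notin J$ or $a_i\ne0$. By the choice of $z$, this point is not trivial. Thus $z+a$ is trivial in $E+a$ but not in $E+A_k$. By Lemma \ref{lem:union}, it lies in $E+a'$ for some $a'\in A_k\setminus\{a\}$. The integer vector $e=a-a'$ satisfies $z+e\in E\subset[0,1]^d$. This forces $e_i=0$ for $i\notin J$ and $e_i\in\{0,1\}$ for $i\in J$, which proves the claim.

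By non-degeneracy, some $a\in A_1$ has $a_J\ne0$. The claim then gives a point $y=z+e\in E$ that differs from $z$ but agrees with it outside $J$.

Fix $k$ and take $a^0\in A_k$ with $\Lambda^ky\in E+a^0$. Subtract vectors $e$ given by the claim for as long as it applies. The coordinate sum decreases at each step, so we obtain a finite $1$-chain $a^0,\dots,a^r$ in $A_k$, where $a^r$ vanishes on $J$ and agrees with $a^0$ outside $J$. Likewise $\Lambda^kz$ vanishes on $J$ and agrees with $\Lambda^ky$ outside $J$. Hence $\Lambda^kz\in[0,1]^d+a^r$, and
\[
\Lambda^ky,\quad z+a^0,\quad z+a^1,\quad\dots,\quad z+a^r,\quad\Lambda^kz
\]
is a $1$-chain in $\Lambda^kE$. So $y$ and $z$ are $2^{-k}$-equivalent in $E$ for every $k$. By (F), this contradicts the triviality of $z$.

(ii) Suppose that some component misses $\partial[0,1]^d$. By (F), it lies in an island $U$. Take a non-empty word $w$ with $S_w(E)\subset U$. The set $S_w^k(U)$ is clopen in $S_w^k(E)$, and it misses the other sets $S_u(E)$ of the same level because $U\subset(0,1)^d$. It is therefore clopen in $E$. It contains $S_w^{k+1}(E)$, hence the fixed point of $S_w$, and its diameter tends to $0$ as $k\to\infty$. So this fixed point is trivial, a contradiction.
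\end{proof}

\section{\textbf{Proof of Theorem \ref{thm:law}}}

If a face of the cube contains $E$, delete the constant coordinate. Up to isometry this changes neither $E$ nor the collection of its major projections, except that a one-point projection may disappear. We may thus assume that $E$ is non-degenerate. Since $h_E$ is finite, positive and monotone, only small $\delta$ matter.

\subsection*{Sufficiency}
Suppose that every major projection has a trivial point. For each major $j$, Proposition \ref{prop:island}(i) gives an island $U_j$ of $\pi_j(E)$. It is compact and relatively open in the closed set $H_j$. Hence there is $c\in(0,1)$, which we take common to all major $j$, such that a $c$-chain in $H_j$ starting in $U_j$ stays in $U_j$. By periodicity, the same holds for each integer translate of $U_j$. Choose also words $w_j$ over $\SD$, of a common length $p$, with $\pi_j(S_{w_j}(E))\subset U_j$.

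Call $\omega\in\SD^{\N}$ \emph{good} if
\[
\omega_{\ell_j+1}\cdots\omega_{\ell_j+p}=w_j\qquad\text{for every major }j.
\]
For small $\delta$ these ranges of positions are disjoint, by \eqref{eq:long}. They occupy at most $pd$ positions, and all other letters of the address can be chosen freely. So there are at least $N^{-pd}M_\delta$ distinct boxes $Q(\omega)$ with $\omega$ good.

Let $\omega$ be good, and let $C$ be the $(c\delta/n_d)$-component of $x(\omega)$ in $E$. For each major $j$, \eqref{eq:shift} gives $T_j(x(\omega))\in v_j+U_j$. By Lemma \ref{lem:magnify},
\[
T_j(C)\subset v_j+U_j\subset v_j+(0,1)^j .
\]
In view of \eqref{eq:coord}, every $x\in C$ satisfies $q_i<n_i^{\ell_i}x_i<q_i+1$ for all $i$. That is, $C$ lies in the interior of $Q(\omega)$. Distinct boxes have disjoint interiors, so
\[
h_E(c\delta/n_d)\ge N^{-pd}M_\delta .
\]
Together with \eqref{eq:count}, this is the maximal power law.

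\subsection*{Necessity}
Suppose that $j$ is major and $\pi_j(E)$ has no trivial point. Consider the $2j$ sets
\[
\{b\in\SD_j;\ b_i=0\},\qquad\{b\in\SD_j;\ b_i=n_i-1\}\qquad(1\le i\le j).
\]
Each is a proper subset of $\SD_j$, by non-degeneracy. Call an approximate box \emph{bad} if one of these sets contains all the letters of its $j$-th block. As $\#\SD_j\le N$, there are at most $2d(1-1/N)^{m_j}M_\delta$ bad boxes.

Write an arbitrary point of $E$ as $S_u(y)$, with $u\in\SD^{\ell_{j+1}}$ and $y\in E$. By Proposition \ref{prop:island}(ii), the component of $\pi_j(y)$ in $\pi_j(E)$ contains a point $\pi_j(y')$, where $y'=x(\tau)\in E$ and $y'_i\in\{0,1\}$ for some $i\le j$. Either $\tau_{t,i}=0$ for all $t$, or $\tau_{t,i}=n_i-1$ for all $t$. The $j$-th block of $Q(u\tau)$ is $\pi_j(\tau_1)\cdots\pi_j(\tau_{m_j})$, so this box is bad. It contains $x(u\tau)=S_u(y')$, which is $\delta$-equivalent to $S_u(y)$ by Lemma \ref{lem:lift}.

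Thus every $\delta$-component meets a bad box. Each box meets only one $\delta$-component, so \eqref{eq:long} and \eqref{eq:count} give
\[
h_E(\delta)\le2d(1-1/N)^{m_j}M_\delta=O(\delta^{\eta-\dim_BE}),\qquad\eta=\theta\log\frac N{N-1}>0 .
\]
In particular, the maximal power law fails. \qed

\section{\textbf{Proof of Theorem \ref{thm:perfect}}}

\subsection*{Sufficiency}
Suppose that every major projection is totally disconnected, and let $j$ be major. The compact set $K=H_j\cap[-2,3]^j$ lies in finitely many translates of $\pi_j(E)$, so it is totally disconnected by Lemma \ref{lem:union}. By (F), each $x\in K$ has a $c_x$-component in $K$ of diameter less than $1$, for some $c_x>0$. Finitely many of these open sets cover $K$. Hence there is $c\in(0,1)$, which we take common to all major $j$, such that every $c$-chain in $K$ has diameter less than $1$.

The same is then true of every $c$-chain in $H_j$. Indeed, after an integer translation the chain starts in $[0,1]^j$. If it left $K$, its part before the first exit would have diameter greater than $2-c>1$.

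Now let $0<\delta<1$, and let $x,y$ be $(c\delta/n_d)$-equivalent in $E$. By Lemma \ref{lem:magnify}, $|T_j(x)-T_j(y)|<1$ for every major $j$. By \eqref{eq:coord} and \eqref{eq:side},
\[
|x_i-y_i|<n_i^{-\ell_i}\le\delta\qquad(1\le i\le d).
\]
So every $(c\delta/n_d)$-component has diameter at most $\delta$. This is obvious for $\delta\ge1$, and hence $E$ is perfectly disconnected with $M_0=n_d/c$.

\subsection*{Necessity}
Suppose that $j$ is major, and that $y,y'\in E$ have distinct images in one connected component of $\pi_j(E)$. Given $0<\delta<1$, take any $u\in\SD^{\ell_{j+1}}$. By Lemma \ref{lem:lift}, $S_u(y)$ and $S_u(y')$ lie in one $\delta$-component of $E$. On the other hand, \eqref{eq:side} gives
\[
|S_u(y)-S_u(y')|\ge n_j^{m_j-\ell_j}\,|\pi_j(y)-\pi_j(y')|\ge\frac{2^{m_j}\delta}{n_d}\,|\pi_j(y)-\pi_j(y')| .
\]
By \eqref{eq:long}, $m_j\to\infty$ as $\delta\to0$. Hence $E$ is not perfectly disconnected. \qed

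\end{document}
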